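\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}

\title{Necessary and sufficient conditions for stability and uniqueness in Hamilton-Jacobi equations without monotonicity or convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary viscosity solutions of
\[
w_t+H(x,Dw,w)=0
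\]
on a closed manifold, where $H$ is continuous, coercive in $p$ and Lipschitz in $u$. Neither convexity in $p$ nor monotonicity in $u$ is assumed.

A stationary solution is shown to be asymptotically stable if and only if the stationary equation obeys a local comparison principle at it. This includes the critical case, where Mather averages of $\partial H/\partial u$ give no answer. Exponential stability is characterized too. If $H$ grows at least linearly in $p$, then a globally asymptotically stable solution exists if and only if stationary solutions exist and each is locally asymptotically stable. The growth condition cannot be dropped.

We also extend the Mather measure criterion of Ruan, Wang and Yan to nonconvex Hamiltonians. A smooth example on the circle shows that, without convexity, the signs of averages of $\partial H/\partial u$ along the $1$-graph of a solution do not determine its stability.
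\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Assumptions and motivation}
\subsubsection{The two problems}
Let $M$ be a compact connected Riemannian manifold without boundary. We are interested in the equation
\begin{equation}\label{e}\tag{$\mathrm{HJ_e}$}
w_t+H(x,Dw,w)=0\quad\text{in } M\times(0,+\infty)
\end{equation}
and in its equilibria, the solutions of
\begin{equation}\label{s}\tag{$\mathrm{HJ_s}$}
H(x,Du,u)=0\quad\text{in } M.
\end{equation}
Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense. We write $H=c$ for the equation $H(x,Du,u)=c$. \emph{Throughout the paper} we assume:
\begin{itemize}
\item[(H1)] $H\in C(T^*M\times\R)$, and $H(x,p,0)\to+\infty$ as $|p|\to\infty$, uniformly in $x$;
\item[(H2)] $|H(x,p,u)-H(x,p,u')|\le\lambda|u-u'|$ for some $\lambda>0$.
\end{itemize}
Then \eqref{e} generates a semigroup $T_t$ on $C(M)$. Its fixed points form the set $\cS$ of solutions of \eqref{s}. We denote the supremum norm by $\|\cdot\|$.

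\begin{definition}
A solution $u_0\in\cS$ is \emph{stable} if $\sup_{t\ge0}\|T_t\va-u_0\|\to0$ as $\|\va-u_0\|\to0$, and \emph{unstable} otherwise. A stable solution is \emph{asymptotically stable} if $T_t\va\to u_0$ for all $\va$ near $u_0$, and \emph{globally asymptotically stable} if this holds for all $\va\in C(M)$. It is \emph{exponentially stable} if there are $A,C,\delta>0$ such that
\begin{equation}\label{exp}
\|T_t\va-u_0\|\le Ce^{-At}\|\va-u_0\|\quad\text{for } t\ge0,\ \|\va-u_0\|\le\delta .
\end{equation}
\end{definition}

The two problems, posed in \cite{RWY}, are to decide when an element of $\cS$ is stable and when it is the only element of $\cS$.

\subsubsection{Earlier work}
Ruan, Wang and Yan \cite{RWY} treat $C^3$ Hamiltonians which are Tonelli in $p$. They consider the probability measures which are invariant under the contact Hamiltonian flow and are carried by
\[
\Lambda_{u_0}=\operatorname{cl}\{(x,Du_0(x),u_0(x)): u_0\text{ is differentiable at }x\}.
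\]
They prove that $u_0$ is asymptotically stable if $\int H_u\,d\mu>0$ for all such $\mu$, and unstable if one of these integrals is negative \cite[Theorems 1.2, 1.3]{RWY}. If positivity holds for every solution, they obtain uniqueness and global asymptotic stability \cite[Theorem 1.4]{RWY}. A case on the circle had been studied in \cite{XYZ}.

Ni and Yan \cite{NY} prove analogous sufficient conditions for $H=G(x,p)+W(x,u)$ with $G$ continuous, convex and coercive. They leave general Hamiltonians open. Jin, Yan and Zhao \cite{JYZ} determine when a Tonelli equation $\lambda(x)u+h(x,Du)=c$ has an asymptotically stable solution. They also show that the rate given by the smallest Mather average is attained. For convex Hamiltonians nondecreasing in $u$, uniqueness is analyzed in \cite{JMT,LZ}. A sequel to \cite{RWY} is cited in \cite{JYZ}; we have not seen it.

All these stability criteria use convexity in $p$. Outside special classes of equations, they say nothing in the \emph{critical case}, when the smallest average is zero. We remove both restrictions.

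\subsubsection{Methods and tools}
Without convexity there is no action functional, and we argue with the order structure. The link between stability and ordered sub- and supersolutions is classical for monotone dynamical systems \cite{Matano,DH}, and so is the use of the fixed point index \cite{Amann}. We apply these ideas to a compact resolvent of \eqref{s}. The global result combines a continuation argument in the manner of \cite{Rab} with the sweeping principle.

Our Mather measures are a variant of Ma\~n\'e's closed measures \cite{Mane}. A different construction for nonconvex Hamiltonians, by the adjoint method, is given in \cite{CGT}. By duality our measures produce a change of the unknown which makes the equation monotone near $u_0$. Changes of the unknown are a familiar device in uniqueness proofs \cite{Barles}.

\subsection{Main results}
The first theorem needs nothing beyond (H1) and (H2).

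\begin{theorem}\label{th1}
For $u_0\in\cS$ the following are equivalent.
\begin{itemize}
\item[(a)] $u_0$ is asymptotically stable.
\item[(b)] $u_0$ is stable and is an isolated point of $\cS$.
\item[(c)] There is $\delta>0$ such that every subsolution $v\le u_0+\delta$ of \eqref{s} satisfies $v\le u_0$, and every supersolution $v\ge u_0-\delta$ satisfies $v\ge u_0$.
\item[(d)] $u_0$ is isolated in $\cS$, and for all small $|c|$ the equation $H=c$ has a solution $u_c$ such that $c(u_c-u_0)\ge0$ and $\|u_c-u_0\|\to0$ as $c\to0$.
\end{itemize}
\end{theorem}

By (c), asymptotic stability depends only on the sign of $H$. Exponential stability has a stationary description as well.

\begin{theorem}\label{th2}
A solution $u_0\in\cS$ is exponentially stable if and only if there is a Lipschitz map $c\mapsto W_c\in C(M)$, defined near $c=0$, with $W_0=u_0$ and the following property. For $c>0$, $W_c\ge u_0$ is a supersolution of $H=c$; for $c<0$, $W_c\le u_0$ is a subsolution of $H=c$.
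\end{theorem}

The remaining results use some of the following conditions.
\begin{itemize}
\item[(H3)] $H(x,p,0)\ge\beta|p|-\beta^{-1}$ for some $\beta>0$.
\item[(H4)] On each compact subset of $T^*M\times\R$, $H$ is Lipschitz in $p$, uniformly in $(x,u)$.
\item[(H5)] $H$ is convex in $p$ and $H_u$ exists and is continuous. Moreover, either the convexity is strict or $H_u$ does not depend on $p$.
\end{itemize}
Condition (H5) covers the Hamiltonians of \cite{RWY,NY,JYZ}, and it implies (H3) and (H4).

Under (H4) we define in Section 3 a nonempty compact set $\fM_{u_0}$ of probability measures. For the Hamiltonians of \cite{RWY} it is the set of invariant measures described above (Proposition \ref{tonelli}). Let $\alpha(u_0)$ and $\bar\alpha(u_0)$ be the minimum and the maximum of $\int H_u\,d\mu$ over $\fM_{u_0}$. For nonsmooth $H$ the meaning of this integral is given in Section 3.

\begin{theorem}\label{th3}
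Assume (H4) and let $u_0\in\cS$.
\begin{itemize}
\item[(1)] If $\alpha(u_0)>0$, then for every $A\in(0,\alpha(u_0))$ estimate \eqref{exp} holds with suitable $C$ and $\delta$.
\item[(2)] If $\bar\alpha(u_0)<0$, then $u_0$ is unstable.
\item[(3)] Assume (H5). If $\alpha(u_0)<0$, then $u_0$ is unstable. If $\va<u_0$ and $T_t\va\to u_0$, then
\[
\liminf_{t\to+\infty}t^{-1}\ln\|T_t\va-u_0\|\ge-\alpha(u_0).
\]
In particular, $u_0$ is exponentially stable if and only if $\alpha(u_0)>0$.
\end{itemize}
\end{theorem}

Part (1) extends the stability theorems of \cite{RWY,NY} to nonconvex $H$. In (3), the instability statement for their classes is due to \cite{RWY,NY}, and the lower bound in the Tonelli setting is due to \cite{JYZ}. We give one short proof for all of (H5).

One might hope that a better choice of measures would make the criterion exact for nonconvex $H$ too. This is not so.

\begin{theorem}\label{th4}
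On $M=\R/\Z$ there are $C^\infty$ Hamiltonians $H_\theta$, $\theta>0$, superlinear in $p$ and satisfying (H1)--(H4), with a common stationary solution $u_0$ such that:
\begin{itemize}
\item[(1)] along $\Lambda_{u_0}$, neither the contact vector field of $H_\theta$ nor the function $\theta^{-1}\partial_uH_\theta$ depends on $\theta$;
\item[(2)] $\Lambda_{u_0}$ carries no invariant probability measure, and $\alpha(u_0)<0$;
\item[(3)] $u_0$ is exponentially stable for $\theta<\theta_*$ and unstable for $\theta>\theta_*$, where $\theta_*\approx0.797$ is the positive root of $1-\theta=e^{-2\theta}$.
\end{itemize}
\end{theorem}

So take any family of measures on $\Lambda_{u_0}$ determined by this set and the vector field along it. Positivity of $\int H_u\,d\mu$ on that family cannot be equivalent to stability, or to asymptotic or exponential stability. Also, \cite[Theorem 1.2]{RWY} as stated, with invariant measures, is false without convexity, and so is Theorem \ref{th3}(3).

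The last theorem concerns uniqueness.

\begin{theorem}\label{th5}
Assume (H3) and $\cS\ne\emptyset$. The following are equivalent.
\begin{itemize}
\item[(a)] Every element of $\cS$ is asymptotically stable.
\item[(b)] Every subsolution of \eqref{s} lies below every supersolution.
\item[(c)] $\cS$ consists of one solution, and it is globally asymptotically stable.
\end{itemize}
\end{theorem}

Combining it with Theorems \ref{th1} and \ref{th3}(1) gives the following.

\begin{corollary}\label{cor}
Assume (H3). If \eqref{s} has exactly one solution and it is stable, then it is globally asymptotically stable. If (H4) also holds and $\alpha(u)>0$ for all $u\in\cS$, then there is at most one solution, and it attracts every initial datum exponentially fast.
\end{corollary}

The second assertion contains \cite[Theorem 1.4]{RWY}. We close with two examples. The first shows that three different behaviors occur in the critical case. Its first two items settle the entries marked ``critical case'' in \cite[Table 1]{RWY}.

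\begin{example}\label{ex1}
Let $M=\R/2\pi\Z$ and $u_0=0$. In each of the following cases $\alpha(u_0)=0$.
\begin{itemize}
\item[(i)] $H=\frac12p^2+(1+\sin x)u$. Then $u_0$ is stable, but it is neither asymptotically stable nor isolated in $\cS$.
\item[(ii)] $H=\frac12p^2-ap+u\sin x$ with $a\neq0$. Then $u_0$ is the only solution, and it is unstable.
\item[(iii)] $H=p^6-p^4-p+u\sin x+u^3/(1+u^2)$. Then $u_0$ is asymptotically stable.
\end{itemize}
\end{example}

\begin{example}\label{ex2}
Let $M=\R/8\Z$, $k(x)=\max\{1,2-|x|\}$ for $|x|\le4$, and
\[
H=\sqrt{|p|}+\min\{u,k(x)-u\}.
\]
Then $0$ is the only solution of \eqref{s}. It is exponentially stable but not globally asymptotically stable. Hence (H3) cannot be omitted from Theorem \ref{th5}.
\end{example}

\begin{remark}
Theorem \ref{th1} decides asymptotic stability for every solution, and Lyapunov stability for every isolated one. We do not characterize the Lyapunov stability of non-isolated solutions.
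\end{remark}

Section 2 contains the basic facts on the semigroup and the resolvent, and Section 3 introduces the measures. Theorems \ref{th1}--\ref{th4} are proved in Section 4, and Theorem \ref{th5} in Section 5.

\section{Notations and Preliminaries}
\subsection{Notations}
The super- and subdifferential of $v$ at $x$ are $D^+v(x)$ and $D^-v(x)$. The semigroup of $w_t+H=c$ is $T^c_t$, so that $T_t=T^0_t$. We write $[v,V]=\{\va\in C(M):v\le\va\le V\}$.

\subsection{Preliminaries}
We use the following standard facts; see \cite{Barles,Ishii} for the methods.

\begin{proposition}\label{std}
\begin{itemize}
\item[(1)] A bounded upper semicontinuous subsolution of $H=c$ is Lipschitz. Its Lipschitz constant is controlled by bounds for $c$ and for its supremum norm.
\item[(2)] The Cauchy problem for $w_t+H=c$ is uniquely solvable for continuous data, and comparison holds between its subsolutions and supersolutions. For Lipschitz data the solution is Lipschitz on each $M\times[0,T]$. Moreover,
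\begin{equation}\label{dep}
\|T^c_t\va-T^{c'}_t\va'\|\le e^{\lambda t}\|\va-\va'\|+\lambda^{-1}(e^{\lambda t}-1)|c-c'|.
\end{equation}
\item[(3)] $\va$ is a subsolution (supersolution) of $H=c$ if and only if $t\mapsto T^c_t\va$ is nondecreasing (nonincreasing). In that case every $T^c_t\va$ is a subsolution (supersolution) too.
\item[(4)] For $\va\in C(M)$, the equation $H(x,Dv,v)+2\lambda(v-\va)=c$ obeys the comparison principle and has a unique solution $v=R_c\va$.
\end{itemize}
\end{proposition}

No convexity enters here. Doubling of variables gives comparison whenever one of the two functions is Lipschitz in $x$. For Lipschitz data, Perron's method for $\max\{-N,\min\{H,N\}\}$ gives a solution with $|w_t|\le Ce^{\lambda t}$. On a given time interval the truncation is inactive for large $N$, and (H1) bounds $Dw$. Continuous data are reached by approximation. The equation in (4) is strictly increasing in $v$.

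It follows from (1) and (4) that $R_c$ preserves order, that
\begin{equation}\label{res}
\|R_c\va-R_{c'}\va'\|\le2\|\va-\va'\|+\lambda^{-1}|c-c'|,
\end{equation}
and that $(c,\va)\mapsto R_c\va$ maps bounded sets to relatively compact sets. The fixed points of $R_c$ are the solutions of $H=c$. Subsolutions of $H=c$ satisfy $R_c\va\ge\va$, and supersolutions satisfy $R_c\va\le\va$.

\begin{lemma}\label{sep}
Let $c<c'$. If $v$ is a subsolution of $H=c$, $V$ is a supersolution of $H=c'$, and $v\le V$, then $V-v\ge(c'-c)/\lambda$.
\end{lemma}
\begin{proof}
By (H2), $v+\lambda^{-1}(c'-c)(1-e^{-\lambda t})$ is a subsolution of $w_t+H=c'$. It therefore stays below $V$. Let $t\to+\infty$.
\end{proof}

\begin{lemma}\label{mono}
Let $\va$ be a subsolution or a supersolution of \eqref{s} whose orbit $T_t\va$ is bounded. Then $T_t\va$ converges uniformly to an element of $\cS$.
\end{lemma}
\begin{proof}
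For a subsolution the orbit is nondecreasing, and it is equi-Lipschitz by Proposition \ref{std}(1),(3). For a supersolution the orbit decreases to a bounded upper semicontinuous function. This function is the upper half-relaxed limit of the solutions $T_{t+n}\va$ as $n\to\infty$, so it is a subsolution of \eqref{s}. It is thus continuous, and Dini's theorem applies. In both cases the limit is fixed by $T_t$, by \eqref{dep}.
\end{proof}

\section{Mather measures for nonconvex Hamiltonians}
In this section (H4) holds and $u_0\in\cS$.

\subsection{The definition and its dual form}
Define the compact sets
\[
K=\operatorname{cl}\{(x,p,u_0(x)):p\in D^+u_0(x)\cup D^-u_0(x)\},\qquad \Sigma=K\cap\{H=0\}.
\]
Consider the points $(x,p,u,\zeta,r)$, with $\zeta\in T_xM$ and $r\in\R$, such that $H(x,\cdot,\cdot)$ is differentiable at $(p,u)$ with $(H_p,H_u)=(\zeta,r)$. Take the closure of this set, and let $\Gamma$ be the part of the closure lying over $\Sigma$. By (H2) and (H4), $\Gamma$ is compact. If $H_p$ and $H_u$ are continuous, $\Gamma$ is just a copy of $\Sigma$. For $f\in C^1(M\times\R)$ put
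\[
Xf=\langle D_xf(x,u)+f_u(x,u)p,\zeta\rangle\in C(\Gamma).
\]
For smooth $H$ this is the derivative of $f$ along the contact vector field
\begin{equation}\label{contact}
\dot x=H_p,\qquad\dot p=-H_x-H_up,\qquad\dot u=\langle p,H_p\rangle-H.
\end{equation}

\begin{definition}
$\fM_{u_0}$ is the set of Borel probability measures $\mu$ on $\Gamma$ such that $\int Xf\,d\mu=0$ for all $f\in C^1(M\times\R)$. By $\int H_u\,d\mu$ we mean $\int r\,d\mu$.
\end{definition}

Thus invariance is tested only on functions which do not depend on $p$. The set $\fM_{u_0}$ is weakly compact. We show in Section 4.1 that it is not empty.

\begin{lemma}\label{dual}
If $\int r\,d\mu>A$ for every $\mu\in\fM_{u_0}$, then $Xf+r>A$ on $\Gamma$ for some $f\in C_c^\infty(M\times\R)$. The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
Otherwise the affine space $\{Xf+r-A:f\in C_c^\infty\}$ misses the open convex cone of positive functions in $C(\Gamma)$. The Hahn-Banach and Riesz theorems then give a probability measure $\mu$ with $\int(Xf+r-A)\,d\mu\le0$ for all $f$. By linearity $\int Xf\,d\mu=0$, and by density $\mu\in\fM_{u_0}$. But $\int r\,d\mu\le A$, a contradiction. The reversed statement is proved in the same way.
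\end{proof}

\subsection{The convex case, revisited}
This subsection relates our measures to the earlier ones and is not used in the proofs of the theorems. Let $H$ be convex in $p$, with Lagrangian $L$. On $\Gamma$, $\zeta$ is a subgradient of $H(x,\cdot,u)$ at $p$, so
\begin{equation}\label{leg}
\langle p,\zeta\rangle=L(x,\zeta,u).
\end{equation}
Take $f=f(x)$ and $f=u$ in the definition. We see that each $\mu\in\fM_{u_0}$ projects to a closed measure on $TM$ with zero action for $L(x,\zeta,u_0(x))$. This is a Mather measure in the sense of \cite{NY}. Hence the stability hypothesis of \cite{NY} implies $\alpha(u_0)>0$.

\begin{proposition}\label{tonelli}
If $H$ is $C^3$ and Tonelli in $p$, then $\fM_{u_0}$ is the set of probability measures on $\Lambda_{u_0}$ which are invariant under \eqref{contact}.
\end{proposition}
\begin{proof}
Since $\Lambda_{u_0}\subset\Sigma$, such invariant measures belong to $\fM_{u_0}$.

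Conversely, let $\mu\in\fM_{u_0}$ and let $m$ be its projection to $M\times\R$. Let $(\bar\zeta,\bar L)$ be the conditional mean of $(\zeta,\langle p,\zeta\rangle)$ given $(x,u)$. By \eqref{leg} and strict convexity, $\bar L\ge L(x,\bar\zeta,u)$, with equality only where the conditional measure is a Dirac mass.

The measure $m$ is a stationary solution of the continuity equation for the bounded field $(\bar\zeta,\bar L)$. We use the superposition principle \cite[Theorem 8.2.1]{AGS}, as is done in \cite{NY}. For any $T>0$ it provides a probability measure on the integral curves $(\gamma,z):[0,T]\to M\times\R$ of this field, with marginal $m$ at every time. Almost all these curves satisfy $z=u_0\circ\gamma$. As $u_0$ is a subsolution, $\dot z\le L(\gamma,\dot\gamma,z)$ along them.

Hence $\bar L=L(x,\bar\zeta,u)$ $m$-almost everywhere, and almost every $\gamma$ is calibrated by $u_0$. The Legendre lift of a calibrated curve is an orbit of \eqref{contact} in $\Lambda_{u_0}$ \cite[Corollary 3.3]{RWY}. The lifts have marginal $\mu$ at almost every time, and by continuity at every time. So $\mu$ is invariant and is carried by $\Lambda_{u_0}$.
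\end{proof}

\section{Stability and instability of stationary solutions}
\subsection{Key lemmas}
\begin{lemma}\label{barrier}
Assume (H4). Let $f\in C_c^\infty(M\times\R)$ satisfy $Xf+r>A$ on $\Gamma$, and put $\Psi(x)=e^{f(x,u_0(x))}$. There is $s_0>0$ such that $u_0+s\Psi$ is a supersolution of
\[
H(x,Dv,v)=As\Psi(x)
\]
for $0<s\le s_0$, and a subsolution for $-s_0\le s<0$. If $Xf+r<A$ on $\Gamma$, the same holds with the words supersolution and subsolution exchanged.
\end{lemma}
\begin{proof}
Let $\psi=e^f$ and $\eta=D_x\psi+\psi_up$. For small $|s|$, the map $(x,u)\mapsto(x,u+s\psi(x,u))$ is a diffeomorphism of $M\times\R$ which is increasing in $u$. It carries test functions for $u_0$ to test functions for $u_0+s\Psi$, and conversely. Therefore
\[
D^\pm(u_0+s\Psi)(x)=\{p+s\eta(x,p,u_0(x)):p\in D^\pm u_0(x)\}.
\]
We claim that there is an open neighborhood $N$ of $\Sigma$ in $K$ such that, for all small $s\ne0$,
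\begin{equation}\label{quot}
\frac{H(x,p+s\eta,u+s\psi)-H(x,p,u)}{s}\ge A\psi\quad\text{on }N.
\end{equation}
If not, \eqref{quot} fails along a sequence with $s_n\to0$ and $(x_n,p_n,u_n)$ tending to a point of $\Sigma$. A difference quotient of a Lipschitz function is at least the infimum of the corresponding directional derivative over the points of differentiability in any neighborhood of the segment. So there are points of differentiability of $H(x_n,\cdot,\cdot)$, at distance $o(1)$ from $(p_n,u_n)$, whose derivatives $(\zeta_n,r_n)$ satisfy $\langle\eta,\zeta_n\rangle+r_n\psi<A\psi$. In the limit we get a point of $\Gamma$ where $\psi\,(Xf+r)\le A\psi$. This contradiction proves the claim.

Let $s>0$ and $p\in D^-u_0(x)$, so that $H(x,p,u_0(x))\ge0$. On $N$, \eqref{quot} gives $H(x,p+s\eta,u+s\psi)\ge As\psi$. On $K\setminus N$, $|H|$ has a positive lower bound, so the same inequality holds for small $s$. For $s<0$ and $p\in D^+u_0(x)$ we obtain the opposite inequality in the same way. If $Xf+r<A$, then \eqref{quot} is reversed and the argument is unchanged.
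\end{proof}

In particular, $u_0+se^{-At}\Psi$ is a supersolution or a subsolution of \eqref{e}, according to the lemma, as long as $|s|e^{-At}\le s_0$.

This shows that $\fM_{u_0}\ne\emptyset$. Otherwise Lemma \ref{dual} would apply with $A=2\lambda$. The subsolution $u_0+s e^{-\lambda t}\min\Psi$ would then stay below the supersolution $u_0+se^{-2\lambda t}\Psi$ for a small $s>0$, which is impossible.

\begin{lemma}\label{tangent}
Assume (H5). For every $\eps>0$ there is $\delta>0$ such that
\[
H(x,q,u-d)\ge\langle q-p,\zeta\rangle-(r+\eps)d
\]
for all $(x,p,u,\zeta,r)\in\Gamma$, $q\in T_x^*M$ and $0\le d\le\delta$.
\end{lemma}
\begin{proof}
On $\Gamma$ we have $r=H_u(x,p,u)$, and $E(q):=H(x,q,u)-\langle q-p,\zeta\rangle\ge0$ with $E(p)=0$. Choose $\rho>0$ such that $|H_u(x,q,u')-r|\le\eps$ whenever $|q-p|\le\rho$ and $|u'-u|\le\rho$. For $d\le\rho$, the mean value theorem gives the inequality if $|q-p|\le\rho$. It gives it for all $q$ if $H_u$ does not depend on $p$.

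In the strictly convex case, compactness gives $E\ge m>0$ for $|q-p|=\rho$, with $m$ uniform on $\Gamma$. By convexity this persists for $|q-p|\ge\rho$. By (H2) and $|r|\le\lambda$, it suffices to take $\delta=\min\{\rho,m/(2\lambda)\}$.
\end{proof}

\subsection{The proof of Theorem \ref{th1}}
\begin{proof}
(a)$\Rightarrow$(b) is immediate.

(b)$\Rightarrow$(c). Choose $\eps>0$ such that $u_0$ is the only solution in $[u_0-\eps,u_0+\eps]$. Choose $\delta>0$ such that orbits starting in $[u_0-\delta,u_0+\delta]$ remain in the first interval. If $v\le u_0+\delta$ is a subsolution, so is $\max\{v,u_0\}$. By Lemma \ref{mono} its orbit increases to a solution, which must be $u_0$. Hence $v\le u_0$. For a supersolution use $\min\{v,u_0\}$.

(c)$\Rightarrow$(d). Clearly $u_0$ is isolated. For $0<c<\lambda\delta/3$ define
\[
\va_0=u_0,\qquad\va_{n+1}=\min\{R_c\va_n,\,u_0+\delta/3\}.
\]
This sequence is nondecreasing and relatively compact. Its limit $\va$ satisfies $\va=\min\{u_c,u_0+\delta/3\}$, where $u_c:=R_c\va$. Since $u_c\ge\va$, the equation defining $R_c$ shows that $u_c$ is a subsolution of $H=c$. By \eqref{res},
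\[
u_0\le u_c\le u_0+2\delta/3+c/\lambda\le u_0+\delta.
\]
The family $(u_c)$ is relatively compact, and its limit points as $c\to0$ are subsolutions of \eqref{s} in $[u_0,u_0+\delta]$. By (c), $u_c\to u_0$. So for small $c$ we have $u_c<u_0+\delta/3$, hence $\va=u_c$, and $u_c$ solves $H=c$. For $c<0$ iterate $\max\{R_c\va_n,u_0-\delta/3\}$ and use the second half of (c).

(d)$\Rightarrow$(a). Let $c>0$ be small. By Lemma \ref{sep}, the interval $[u_{-c},u_c]$ contains the ball of radius $c/\lambda$ about $u_0$. It is forward invariant, since its ends are a subsolution and a supersolution of \eqref{s}. Its diameter tends to zero with $c$, so $u_0$ is stable. For small $c$ it contains no other solution, so $T_tu_{\pm c}\to u_0$ by Lemma \ref{mono}. By comparison every orbit in the interval converges to $u_0$.
\end{proof}

\subsection{The proof of Theorem \ref{th2}}
\begin{proof}
\textbf{Step 1: sufficiency.} Let $\ell$ be a Lipschitz constant of $c\mapsto W_c$. For small $c>0$ put $c(t)=ce^{-t/\ell}$ and $w=W_{c(t)}$. If $(p,\tau)\in D^-w(x,t)$, then $p\in D^-W_{c(t)}(x)$ and $|\tau|\le\ell|\dot c(t)|=c(t)$. So $w$ is a supersolution of \eqref{e}. Likewise $W_{-c(t)}$ is a subsolution. If $\|\va-u_0\|=c/\lambda$, then $\va\in[W_{-c},W_c]$ by Lemma \ref{sep}. Hence $\|T_t\va-u_0\|\le\ell ce^{-t/\ell}$.

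\textbf{Step 2: halving the distance.} Assume \eqref{exp} and take $u_c$ from Theorem \ref{th1}(d). We treat $c>0$. The case $c<0$ is symmetric, with maxima in place of minima.

Choose $\tau_0$ with $Ce^{-A\tau_0}\le1/2$. As $u_c=T^c_{\tau_0}u_c$, \eqref{dep} gives
\[
\|u_c-u_0\|\le ce^{\lambda\tau_0}/\lambda+\tfrac12\|u_c-u_0\|
\]
for small $c$. Together with Lemma \ref{sep}, this yields $c/\lambda\le u_c-u_0\le Bc$ for a constant $B$.

Choose $\tau>0$ with $BCe^{-A\tau}\le1/(4\lambda)$. Put $\kappa=e^{-\lambda\tau}/4$ and
\[
V_{c,t}=T^{\kappa c}_tu_c,\qquad0\le t\le\tau.
\]
Each $V_{c,t}$ lies in $[u_0,u_c]$ and is a supersolution of $H=\kappa c$. By \eqref{dep}, $t\mapsto V_{c,t}$ is Lipschitz with constant $ce^{\lambda\tau}$. Also
\begin{equation}\label{half}
V_{c,\tau}\le T_\tau u_c+\frac{c}{4\lambda}\le u_0+\frac c{2\lambda}\le u_{c/2}=V_{c/2,0}.
\end{equation}

\textbf{Step 3: gluing.} Fix a small $c_0>0$ and let $c_k=2^{-k}c_0$. For $s\in[c_{k+1},c_k]$ set
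\[
\widetilde W_s=\min\{V_{c_0,\tau},\dots,V_{c_{k-1},\tau},\,V_{c_k,\,2\tau(1-s/c_k)}\}.
\]
By \eqref{half} the definitions agree at the endpoints. The map $s\mapsto\widetilde W_s$ is Lipschitz with constant $2\tau e^{\lambda\tau}$, and it tends to $u_0$ as $s\to0$. As a minimum of supersolutions, $\widetilde W_s\ge u_0$ is a supersolution of $H=\kappa c_k$, hence of $H=\kappa s$. Take $W_c=\widetilde W_{c/\kappa}$.
\end{proof}

\subsection{The proof of Theorem \ref{th3}}
\begin{proof}
(1) Apply Lemmas \ref{dual} and \ref{barrier} with $0<A<\alpha(u_0)$. Let $s=\|\va-u_0\|/\min\Psi$. If $s\le s_0$, comparison gives $|T_t\va-u_0|\le se^{-At}\Psi$.

(2) Apply the reversed statements with $\bar\alpha(u_0)<A<0$. For every small $s>0$ we get $T_t(u_0+s\Psi)\ge u_0+se^{-At}\Psi$ until $se^{-At}=s_0$. So $u_0$ is unstable.

(3) Write $\alpha=\alpha(u_0)$ and take $\mu\in\fM_{u_0}$ with $\int r\,d\mu=\alpha$. Fix $\eps>0$ and take $\delta$ from Lemma \ref{tangent}. Let $w=T_t(u_0-s)$ with $s>0$. This function is locally Lipschitz, and $w\le u_0-se^{-\lambda t}$ by comparison. Suppose that
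\begin{equation}\label{close}
\|w(\cdot,t)-u_0\|<\delta\quad\text{for all }t\ge t_1>0.
\end{equation}
Fix $t_2>t_1$. Since $H$ is convex in $p$, the usual mollification gives smooth functions $w^k\to w$ uniformly on $M\times[t_1,t_2]$ with
\[
w^k_t+H(x,Dw^k,w^k)\le1/k
\]
(see \cite[Theorem 8.5]{FM}). On $\Gamma$ put $d_k=u-w^k(x,t)$. For large $k$ it is at most $\delta$ and is bounded away from $0$. By Lemma \ref{tangent},
\[
\frac d{dt}\int\ln d_k\,d\mu\ge\int\frac{H(x,Dw^k,u-d_k)-1/k}{d_k}\,d\mu
\ge\int\frac{\langle Dw^k-p,\zeta\rangle}{d_k}\,d\mu-\alpha-\eps-O(1/k).
\]
The last integrand is $-Xf$ for any $f\in C^1(M\times\R)$ which equals $\ln(u-w^k(x,t))$ near the graph of $u_0$. So that integral vanishes. Integrating in time and letting $k\to\infty$, we get
\[
\ln\|w(\cdot,t_2)-u_0\|\ge\int\ln\big(u_0(x)-w(x,t_1)\big)\,d\mu-(\alpha+\eps)(t_2-t_1).
\]

If $\alpha<0$, take $\eps<-\alpha$. Then \eqref{close} is impossible for every $s>0$, and $u_0$ is unstable.

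If $\va<u_0$ and $T_t\va\to u_0$, choose $s$ with $\va\le u_0-s$. Then $T_t\va\le w\le u_0$, so for each $\eps$ there is $t_1$ for which \eqref{close} holds. This gives the lower bound. Together with (1), it gives the last assertion.
\end{proof}

\subsection{The proof of Theorem \ref{th4}}
The solution will have one corner, from which characteristics leave with zero speed. We describe it and its perturbations by a generating family.

\begin{proof}
\textbf{Step 1: the Hamiltonians.} For $(y,\xi)\in\R^2$ let
\[
U(y,\xi)=y^2-\frac y3-y\xi+\frac{\xi^3}3,\qquad P(y,\xi)=U_y=2y-\frac13-\xi,\qquad g(\xi)=6\xi-1.
\]
The map $(y,\xi)\mapsto(x,p)=(y\bmod1,P(y,\xi))$ is a local diffeomorphism into $T^*M$. It is injective on the arc
\[
\mathcal A=\{(\xi^2,\xi):0\le\xi\le1\}.
\]
So we may use $(y,\xi)$ as coordinates on the image of a neighborhood $\mathcal O\subset(-1,2)\times\R$ of $\mathcal A$. Let $0\le\chi\le1$ be smooth, compactly supported in that image, and equal to $1$ near the arc. Define
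\[
H_\theta=\chi\cdot\big[y-\xi^2+\theta g(\xi)(u-U(y,\xi))\big]+(1-\chi)(p^2-1).
\]
It is smooth and superlinear, and it satisfies (H1)--(H4).

For $y\le2$ put
\[
\tilde u(y)=\min_{0\le\xi\le2}U(y,\xi)=y^2-\frac y3-\frac23y_+^{3/2}.
\]
Then $\tilde u(0)=\tilde u(1)=0$, $\tilde u'(0)=-1/3$ and $\tilde u'(1)=2/3$. Let $u_0=\tilde u$ on $[0,1]$, extended periodically. Then $\Lambda_{u_0}$ is the arc $\mathcal A$ with $u=U$, and $H_\theta$ vanishes there. At the corner, $D^-u_0(0)=\emptyset$ and $D^+u_0(0)=[-1/3,2/3]$. We claim that
\begin{equation}\label{neg}
H_\theta(0,p,0)<0\quad\text{for }-1/3<p<2/3.
\end{equation}
Indeed $p^2-1<0$. Where $\chi\ne0$, either $y=0$ and $\xi<0$, or $y=1$ and $\xi>1$. The bracket is then, respectively,
\[
-\xi^2-\tfrac13\theta g(\xi)\xi^3<0\qquad\text{or}\qquad1-\xi^2-\tfrac13\theta g(\xi)(\xi-1)^2(\xi+2)<0.
\]
So $u_0$ is a solution for every $\theta>0$.

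On $\Lambda_{u_0}$ we have $U_\xi=0$ and $u=U$. Hence, for $H=H_\theta$,
\[
H_p=2\xi,\qquad H_x=1-4\xi-\theta gp,\qquad H_u=\theta g.
\]
System \eqref{contact} becomes $\dot y=2\xi$, $\dot\xi=1$, $\dot u=2\xi p$. This proves (1), and it shows that every orbit leaves $\Lambda_{u_0}$ in finite time. The Dirac mass at $\xi=0$ belongs to $\fM_{u_0}$, because $H_p=0$ there. So $\alpha(u_0)\le-\theta$, and (2) is proved.

\textbf{Step 2: a family of barriers.} Let $\sigma$ be the unique real root of
\[
\sigma+\theta-1+e^{\sigma-2\theta}=0.
\]
The left side increases with $\sigma$, so $\sigma>0$ for $\theta<\theta_*$ and $\sigma<0$ for $\theta>\theta_*$. The function $\psi(\xi)=\exp(\sigma\xi-\theta(3\xi^2-\xi))$ satisfies
\begin{equation}\label{eig}
\psi'+\theta g\psi=\sigma\psi,\qquad\psi(0)=1,\qquad\psi'(0)=\sigma+\theta=\psi(0)-\psi(1).
\end{equation}
Let $m$ and $\ell$ be its minimum and maximum on $[0,2]$.

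We have $\tilde u(y+1)-\tilde u(y)=y+o(y)$ as $y\to0$. Fix $\rho\in(0,1/2)$ such that this difference has the sign of $y$ for $|y|\le\rho$. Define
\[
F_y(\xi)=U(y,\xi)+s\psi(\xi),\qquad
W_s(x)=\min\{F_y(\xi):y\in[-\rho,1+\rho],\ y\equiv x,\ 0\le\xi\le2\}.
\]
Then $W_0=u_0$, and $m(s-s')\le W_s-W_{s'}\le\ell(s-s')$ for $s\ge s'$. For $s=0$ the minimizers are the points of $\mathcal A$. So as $s\to0$ all minimizers approach $\mathcal A$, uniformly in $x$. For small $|s|$, $W_s$ is thus locally the minimum of a compact family of smooth functions. It is semiconcave, and $D^+W_s(x)$ is the convex hull of the slopes $P(y,\xi)$ of the minimizers.

Every minimizer satisfies $F_y'(\xi)=0$. This is clear if $\xi>0$. If $\xi=0$, then $F_y'(0)=-y+s\psi'(0)\ge0$. On the other hand $U(y+1,1)=U(y,0)+y$, so the inequality $F_y(0)\le F_{y+1}(1)$ reads
\[
y\ge s(\psi(0)-\psi(1))=s\psi'(0).
\]
Hence $F_y'(0)=0$. Since $F_y'''>0$ on $[0,2]$ for small $|s|$, $F_y'$ has at most two zeros there. By Rolle's theorem there is at most one minimizer for each $y$.

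At a point $(x,p)$ with $\chi=1$ and coordinates $(y,\xi)$, \eqref{eig} gives
\begin{equation}\label{id}
H_\theta(x,p,W_s(x))=s\sigma\psi(\xi)-F_y'(\xi)+\theta g(\xi)\big(W_s(x)-F_y(\xi)\big).
\end{equation}
If the minimizer at $x$ is unique, then $W_s$ is differentiable at $x$ and
\begin{equation}\label{smooth}
H_\theta(x,DW_s(x),W_s(x))=s\sigma\psi(\xi).
\end{equation}
Otherwise there are two minimizers, $(y,\xi_0)$ near $(0,0)$ and $(y+1,\xi_1)$ near $(1,1)$. Then
\[
D^-W_s(x)=\emptyset,\qquad D^+W_s(x)=[P(y,\xi_0),P(y+1,\xi_1)].
\]
In particular, if $s\sigma>0$ then $W_s$ is a supersolution of $H_\theta=m\sigma s$.

\textbf{Step 3: the corner.} Let $\sigma>0$. We claim that $W_s$ is a subsolution of $H_\theta=m\sigma s/2$ for small $s<0$. If not, by \eqref{smooth} there is a sequence $s\to0^-$, with corners $x\to0$ and slopes $p\in D^+W_s(x)$, such that
\begin{equation}\label{bad}
H_\theta(x,p,W_s(x))>m\sigma s/2.
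\end{equation}
We may assume that $p$ converges. By \eqref{neg} its limit is $2/3$ or $-1/3$.

Case (i): $p\to2/3$. The coordinates of $(x,p)$ are $(y+1,\xi)$ with $\xi\ge\xi_1$ and $\xi\to1$. Near $\xi=1$ the function $F_{y+1}$ is convex and $g>0$. Thus $F'_{y+1}(\xi)\ge0$ and $F_{y+1}(\xi)\ge W_s(x)$. By \eqref{id}, $H_\theta\le s\sigma\psi(\xi)\le m\sigma s$, contradicting \eqref{bad}.

Case (ii): $p\to-1/3$. The coordinates are $(y,\xi)$ with $\xi\to0$. The minimum is attained on both branches, so
\[
W_s(x)=\tilde u(y)+s\psi(0)+o(s)=\tilde u(y+1)+s\psi(1)+o(s).
\]
Hence $y=s\psi'(0)+o(s)$, and
\[
W_s(x)-U(y,\xi)=s-\tfrac23y_+^{3/2}+y\xi-\tfrac13\xi^3+o(s)=s-\tfrac13\xi^3+o(s).
\]
Since $g(0)=-1$, we obtain
\[
H_\theta=s(\psi'(0)-\theta)-\xi^2(1+o(1))+o(s)\le\sigma s+o(s).
\]
As $m\le1$, this contradicts \eqref{bad} as well.

\textbf{Step 4: conclusion.} If $\theta<\theta_*$, Theorem \ref{th2} applies to the family $W_s$ with the parameter $c=m\sigma s/2$. So $u_0$ is exponentially stable.

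If $\theta>\theta_*$, take any small $s<0$ and put $s(t)=se^{m|\sigma|t/\ell}$. By Step 2 and the first argument in the proof of Theorem \ref{th2}, $W_{s(t)}$ is a supersolution of \eqref{e} until $|s(t)|$ reaches a constant independent of $s$. Up to that time $T_tW_s\le u_0-m|s(t)|$. So $u_0$ is unstable.
\end{proof}

\subsection{Example \ref{ex1}, revisited}
In all three cases $\Sigma$ is the zero section. In (i), $H_p=0$ there, so $\alpha(u_0)=\min(1+\sin x)=0$. In (ii) and (iii), $H_p$ is a nonzero constant there. So the only measure is the uniform one, and $\alpha(u_0)=0$.

(i) Positive constants are supersolutions and negative constants are subsolutions, so $u_0$ is stable. Since $H\ge0$ at $x=3\pi/2$, the equation $H=c$ has no Lipschitz solution for $c<0$. Thus condition (d) of Theorem \ref{th1} fails, and so do (a) and (b).

(ii) Let $\psi=e^{-(\cos x)/a}$. Then $H(x,s\psi',s\psi)=\frac12s^2\psi'^2\ge0$. So $s\psi$ with $s<0$ violates condition (c). Any solution $v$ satisfies $a(v/\psi)'=v'^2/(2\psi)$ almost everywhere. Integration over $M$ shows that $v$ is constant, and then $v=0$. So $u_0$ is isolated. Since (b) fails, it is unstable.

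(iii) Let $\psi=e^{-\cos x}$. Then $H(x,s\psi',s\psi)=s^3\psi^3+O(s^4)$ has the sign of $s$ for small $s\ne0$. Suppose that $v\le\delta$ is a subsolution and $s=\max(v/\psi)>0$. Then $s\psi$ touches $v$ from above, which is impossible for small $\delta$. Supersolutions are treated in the same way. So (c) holds.

\section{Uniqueness of stationary solutions}
\subsection{The proof of Theorem \ref{th5}}
\begin{proof}
Clearly (c) implies (a), and (b) implies (a) by Theorem \ref{th1}. Assume (a) and fix $u_0\in\cS$. Let
\[
Z=\{(c,v)\in[0,+\infty)\times C(M):v=R_cv\},
\]
and let $\mathcal C$ be the connected component of $(0,u_0)$ in $Z$. Closed bounded subsets of $Z$ are compact. We use the Leray-Schauder degree; see \cite{Deim}.

\textbf{Step 1: each $u\in\cS$ is an isolated fixed point of $R_0$ of index $1$.} As in the proof of Theorem \ref{th1}, $u$ is interior to an interval $I=[u_{-c},u_c]$ which contains no other solution. The ends of $I$ are a subsolution and a supersolution, so $R_0I\subset I$. For $0\le\tau<1$, the map $\tau R_0+(1-\tau)u$ sends the convex set $I$ into its interior. For $\tau=1$, its only fixed point in $I$ is $u$. By homotopy invariance the index is that of a constant map, namely $1$.

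\textbf{Step 2: $\mathcal C$ is unbounded.} Otherwise $\mathcal C$ is compact. By the separation lemma for compact metric spaces, used as in \cite{Rab}, there is a bounded relatively open set $O\subset[0,+\infty)\times C(M)$ which contains $\mathcal C$ and whose relative boundary misses $Z$. Let $O_c$ be its slices. Then $\deg(\mathrm{id}-R_c,O_c,0)$ does not depend on $c\ge0$, and it vanishes for large $c$. By Step 1, its value at $c=0$ is the number of elements of the finite set $\cS\cap O_0$. This number is at least one, a contradiction.

\textbf{Step 3: sweeping.} Let $z$ be a subsolution of \eqref{s}. We claim that
\[
E_z=\{(c,v)\in\mathcal C:v\ge z\}
\]
is either empty or all of $\mathcal C$. It is closed, so it suffices to show that it is open in $\mathcal C$. Let $(c,v)\in E_z$.

If $c>0$, then $v\ge z+c/\lambda$ by Lemma \ref{sep}, and nearby points belong to $E_z$. If $c=0$, then $v\in\cS$. For $(c',v')\in\mathcal C$ near $(0,v)$, the function $v'$ is a supersolution of \eqref{s} close to $v$. Theorem \ref{th1}(c), applied to $v$, gives $v'\ge v\ge z$. This proves the claim. Taking $z=u_0$, we find that $v\ge u_0$ throughout $\mathcal C$.

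\textbf{Step 4: $\min v$ is unbounded above on $\mathcal C$.} Let $(c,v)\in\mathcal C$ and $m=\min v$. At a minimum point $x_0$ we have
\[
0\le c\le H(x_0,0,m)\le C_1(1+|m|).
\]
By (H2) and (H3), almost everywhere
\[
\beta|Dv|\le c+\beta^{-1}+\lambda|v|\le C_2(1+|m|+v-m).
\]
So $\ln(1+|m|+v-m)$ is Lipschitz with constant $C_2/\beta$, and $\max v-m\le C_3(1+|m|)$. The constants depend only on $H$ and $M$. Now $m\ge\min u_0$ by Step 3. If $m$ were bounded above on $\mathcal C$, then $\mathcal C$ would be bounded, contrary to Step 2.

\textbf{Step 5: conclusion.} By Step 4, $E_z\ne\emptyset$ for every subsolution $z$. By Step 3, $(0,u_0)\in E_z$, that is, $z\le u_0$. We have also found supersolutions of \eqref{s} with arbitrarily large minimum.

Repeat Steps 2--4 with $c\le0$, exchanging subsolutions and supersolutions. In Step 4 use $m=\max v$. At a maximum point $x_0$ we have $H(x_0,0,m)\le c\le0$, and almost everywhere
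\[
\beta|Dv|\le\beta^{-1}+\lambda(|m|+m-v).
\]
We conclude that every supersolution lies above $u_0$, and that there are subsolutions with arbitrarily negative maximum. This proves (b), and hence $\cS=\{u_0\}$.

Finally, any $\va\in C(M)$ lies between a subsolution $v\le u_0$ and a supersolution $V\ge u_0$. By Lemma \ref{mono}, $T_tv$ and $T_tV$ converge to $u_0$. So does $T_t\va$, which proves (c).
\end{proof}

\subsection{Example \ref{ex2}, revisited}
Near $u=0$ we have $H=\sqrt{|p|}+u$. So $0$ is exponentially stable by Theorem \ref{th2}, with $W_c\equiv c$. The constant $2$ is a subsolution, so its orbit does not converge to $0$.

Let $v$ be any solution. Then $\min\{v,k-v\}\le0$ everywhere. Since $M$ is connected, either $v\le0$ or $v\ge k$. In the first case, testing at a minimum point gives $\min v\ge0$, so $v=0$.

In the second case $|v'|=(v-k)^2\le(v-1)^2$ almost everywhere, and $v(0)\ge2$. By Gronwall's inequality $v>1$. So $z=1/(v-1)$ is positive and $1$-Lipschitz, with $z(0)\le1$. Hence $z(1)+z(7)\le4$.

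On $(1,7)$ we have $k=1$, so $|z'|=1$ almost everywhere. Also $H(x,0,v(x))<0$ there, so $v$ has no local minimum and $z$ has no local maximum. Thus on $[1,7]$ the function $z$ first decreases and then increases with unit slope, where either part may be empty. This gives $z(1)+z(7)>6$, a contradiction. So $0$ is the only solution.

\end{document}
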